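\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Out}{\operatorname{Out}}

\title{Black-Box Bootstrapping for Directed Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the single-source shortest-path problem, one computes how far each vertex of a graph is from a source.
Hu and Song~\cite{hs26} recently solved it for directed graphs with nonnegative real weights in deterministic time $O(n+m\sqrt{\log n}(\log\log n)^{1/4})$, using only comparisons and additions of weights.
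We give a short, self-contained proof of this bound.
It consists of one black-box reduction between bounded searches, applied twice to a lookup table.
\end{abstract}

\section{Introduction}

The input of the single-source shortest-path (SSSP) problem is a graph with $n$ vertices, $m$ weighted edges, and a source $s$. The output is the distance from $s$ to every vertex. We consider directed graphs whose weights are nonnegative reals that may only be added and compared.

The following bounds are known in this model when $s$ reaches every vertex.
\begin{itemize}
\item Dijkstra's algorithm~\cite{dij59} with Fibonacci heaps~\cite{ft87} takes $O(m+n\log n)$ time. It sorts the vertices by distance, so a faster algorithm for sparse graphs must avoid producing that order.

\item For undirected graphs, Duan, Mao, Shu, and Yin~\cite{dmsy23} obtained randomized time $O(m\sqrt{\log n\log\log n})$. Yan~\cite{yan26} derandomized their algorithm, and Kadria and Roditty~\cite{kr26} made it faster. Gholami and Hajiaghayi~\cite{gh26} reached expected time $O(m+n\log\log\log n)$.

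\item For directed graphs, Duan, Mao, Mao, Shu, and Yin~\cite{dmmsy25} introduced a recursion on distance intervals that takes $O(m\log^{2/3}n)$ time. Duan, Mao, Shu, and Yin~\cite{dmsy26} accelerated it by grouping the frontier with small Dijkstra searches.

\item Three recent papers replace those small searches by further copies of the recursion. Cai~\cite{cai26} nests the recursion to a growing depth. Hu and Song~\cite{hs26} and Grishin and Zabokritskiy~\cite{gz26} nest it once and use precomputed orders of short walks at the bottom. The latter paper also treats intermediate densities, which we do not consider.
\end{itemize}

\begin{table}[htbp]
\centering
\small
\caption{Deterministic comparison-addition bounds for directed SSSP, up to constant factors and an additive $n$.}
\begin{tabular}{llll}
\toprule
Year & Authors & References & Running time\\
\midrule
1987 & Fredman-Tarjan & \cite{ft87} & $m+n\log n$\\
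2025 & Duan-Mao-Mao-Shu-Yin & \cite{dmmsy25} & $m\log^{2/3}n$\\
2026 & Duan-Mao-Shu-Yin & \cite{dmsy26} & $m\sqrt{\log n}+\sqrt{mn\log n\log\log n}$\\
2026 & Cai & \cite{cai26} & $n\sqrt{\log n}(\log\log n)^{1/4+o(1)}$ if $m=O(n)$\\
2026 & Grishin-Zabokritskiy & \cite{gz26} & $n\sqrt{\log n}(\log\log n)^{1/4}$ if $m=O(n)$\\
2026 & Hu-Song & \cite{hs26} & $m\sqrt{\log n}(\log\log n)^{1/4}$\\
2026 & This work (new proof) & Theorem~\ref{thm:informal} & $m\sqrt{\log n}(\log\log n)^{1/4}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results}

We reprove the main theorem of~\cite{hs26} with a simpler algorithm.

\begin{theorem}[Informal version of Theorem~\ref{thm:formal}]
\label{thm:informal}
Directed SSSP with nonnegative real weights has a deterministic comparison-addition algorithm with running time $O(n+m\sqrt{\log n}(\log\log n)^{1/4})$.
\end{theorem}

The proof rests on Lemma~\ref{lem:boot}. It turns any search that finds about $k$ nearest vertices at cost $f$ each into a search that finds about $N$ nearest vertices at cost $O(kf+(\log N)/k)$ each. A table gives $f=1$ for $k\approx\sqrt{\log\log n}$, and two applications of the lemma give the theorem. Four changes account for the shorter proof.
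\begin{itemize}
\item \emph{No search is interrupted.} In~\cite{hs26,gz26,cai26}, an inner search passes its updates to its callers as it runs, and it is aborted when it grows too large or touches the forest explored so far. One must then keep the nested searches consistent and bound the cost of an unfinished recursion. We hide the explored vertices from the inner search, let it finish on private labels, and only then check whether its output is adjacent to them.

\item \emph{The frontier consists of edges with final labels.} A queued key never changes. We need no decrease-key operations, no merging of queues, no saved thresholds, and no provenance tokens.

\item \emph{The recursion has no separate base case.} The bound given to a child is the largest key pulled for it. With batches of size one, the child then stops by itself.

\item \emph{The smallest search is a stored decision tree.} It replaces the ranked walks and bit masks of~\cite{hs26,gz26}.
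\end{itemize}

The overall plan is not ours. The recursion with full and partial calls is from~\cite{dmmsy25}. Grouping by local searches, dropping the sources whose searches are small, and charging group splits to edges are from~\cite{dmsy26}, which builds on~\cite{dlx18}. The three scales, with a table at the smallest, are those of~\cite{hs26,gz26}. Grishin and Zabokritskiy attribute the nesting to an earlier public draft, and they also let local searches ignore vertices below a threshold, as we do.

\section{Preliminaries}

This section fixes the notation and the model, and reduces the degrees to two.

\paragraph{Notation.}
Logarithms have base two, and inside asymptotic bounds they are taken to be at least one. An edge $e=(u,v)$ has tail $u$, head $v$, and weight $w(e)\ge0$. We write $H[F]$ for the subgraph of $H$ induced by $F$. The word \emph{connected} ignores edge directions.

\paragraph{Computational model.}
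Weights and their sums are added and compared at unit cost. Indices and counters are integers of $O(\log(n+m))$ bits with the usual word operations. Besides Dijkstra's algorithm, we use one outside result: the $j$ smallest of $p$ comparable items can be found deterministically in $O(p)$ time~\cite{bfprt73}.

\paragraph{Degree reduction.}
We use the standard construction. Delete loops and keep one lightest edge from each parallel class. Add a new vertex with a zero-weight edge $e_s$ to $s$. Replace every vertex by a directed zero-weight cycle with one node per incident edge, and attach each edge to its two nodes. A cycle with a single node needs no edge. This takes $O(n+m)$ time. The resulting graph $H$ has
\[
\nu\le\min\{2m+2,\,2n^2\}
\]
vertices, and its in-degrees and out-degrees are at most two. The distance from $s$ to $v$ is the least weight of a walk in $H$ that starts with $e_s$ and ends at any chosen node of $v$. A vertex without nodes is unreachable. From now on we work in $H$.

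\section{Proof of Theorem~\ref{thm:informal}}

Section~\ref{sec:search} defines bounded searches, and Section~\ref{sec:table} builds the smallest one. Section~\ref{sec:queue} supplies a priority queue. Sections~\ref{sec:prepare} and~\ref{sec:recursion} build a large search from a small one, and Section~\ref{sec:cost} bounds its cost. Section~\ref{sec:main} applies this construction twice.

\subsection{Labels and bounded searches}
\label{sec:search}

We break ties between walks of equal weight by the number of edges and then by the last edge.

\begin{definition}[Labels]
Fix an order on the edges of $H$. A \emph{label} is a triple $(\ell,h,e)$ of a real, an integer, and an edge. Labels are compared lexicographically and lie strictly between the symbols $-\infty$ and $\infty$. The extension of a label by an edge $e'$ is
\[
(\ell,h,e)\oplus e':=(\ell+w(e'),\,h+1,\,e').
\]
\end{definition}

Extension satisfies
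\begin{equation}
a<a\oplus e,\qquad\text{and}\qquad a\le a'\ \Longrightarrow\ a\oplus e\le a'\oplus e.
\label{eq:monotone}
\end{equation}

All three scales of the algorithm solve the same problem, which is to grow a ball inside an induced subgraph.

\begin{definition}[Queries and searches]
\label{def:search}
A \emph{query} $(Y,e_0,a,B_0)$ consists of a vertex set $Y$ given by a constant-time membership test, an edge $e_0$ entering $Y$ from outside, and labels $a\le B_0$, where the last coordinate of $a$ is $e_0$. A \emph{route} is a walk $e_0,e_1,\ldots,e_j$ all of whose heads lie in $Y$. Its label is $a\oplus e_1\oplus\cdots\oplus e_j$. The \emph{label} $\delta(x)$ of a vertex or edge $x$ is the least label of a route ending with $x$, or $\infty$ if there is none.

An \emph{$(N,f)$-search} answers every query with a set
\[
Z=\{v\in Y:\delta(v)\le b\}\qquad\text{for some }a\le b\le B_0,
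\]
together with the labels of its vertices, in time $O(f|Z|)$. It guarantees that $|Z|\le3N$, and that $b=B_0$ whenever $|Z|<N$. Preprocessing that depends only on $H$ is counted separately.
\end{definition}

The least labels exist because deleting a cycle lowers the label of a route. Distinct edges on routes have distinct labels. By Eq.~\eqref{eq:monotone}, an edge $e=(u,v)\ne e_0$ on a route has $\delta(e)=\delta(u)\oplus e$. Each reachable vertex $v$ has one entering edge of label $\delta(v)$. Following these edges backwards gives the \emph{tree route} of $v$, along which the edge labels strictly increase. In particular, the answer $Z$ is connected and contains the head of $e_0$.

\subsection{Searches by table lookup}
\label{sec:table}

A short run of Dijkstra's algorithm learns only a few bits about $Y$. We can therefore prepare all possible runs in advance.

\begin{lemma}[Table search]
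\label{lem:table}
For every integer $k\ge1$, there is a $(k,1)$-search with preprocessing time $O(\nu k^24^k)$.
\end{lemma}

\begin{proof}
Consider the following form of Dijkstra's algorithm. Keep a set of labeled candidate edges, initially $e_0$ with label $a$, and repeatedly remove the smallest. If its head has not been output, test whether the head lies in $Y$. If it does, output the head with this label and add its outgoing edges with the extended labels. Stop after $k$ outputs or when no candidate remains. By Eq.~\eqref{eq:monotone}, candidates are removed in increasing order, and the vertices are output in increasing order with their labels $\delta$. A run with $j$ outputs makes at most $2j+1$ tests.

Changing $a$ shifts the first two coordinates of all candidates equally and so changes no comparison. Hence the run is determined by $e_0$ and the answers to the tests. For each edge $e_0$, simulate all of the at most $2^{2k+1}$ answer sequences with $a=(0,0,e_0)$, each in $O(k^2)$ time. Store the runs as a binary decision tree whose inner nodes hold the tested vertex and the candidate's label.

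To answer a query, walk down this tree, shifting each stored label by the first two coordinates of $a$. Stop at a leaf or at the first label above $B_0$. If $k$ vertices were output, let $b$ be the label of the last one. Otherwise $b=B_0$ is valid. The walk takes $O(|Z|)$ time.
\end{proof}

\subsection{A batch queue}
\label{sec:queue}

The recursion needs constant-time insertions and cheap removal of many small items at once. Sandlund and Zhang~\cite{sz22} show that Fibonacci heaps support both. For completeness we prove the special case we need, refilling binary trees lazily as in the soft heap of Kaplan and Zwick~\cite{kz09}.

\begin{lemma}[Batch queue]
\label{lem:queue}
Fix an integer $M\ge1$. There is a queue of items with distinct keys in which a \emph{pull} from a nonempty queue removes the $M$ smallest items, or all items if there are fewer. If $I$ items are inserted and $p$ items are pulled, the total time is $O(1+I+p\lambda)$, where $\lambda:=\log(2+I/M)$.
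\end{lemma}

\begin{proof}
Items lie in an input bag or in bags at the nodes of a forest of perfect binary trees. Each item at a node is smaller than all items at its proper descendants, and each node knows how many items its subtree holds. An insertion adds to the input bag, which becomes a one-node tree when it has $M$ items. Whenever two trees have equal height, we join them under a new root with an empty bag. There are at most $I/M$ leaves, so this costs $O(I)$ in total, and the number and heights of the trees are $O(\lambda)$.

To \emph{fill} a node $x$, do nothing if its bag has at least $M$ items or no item lies below it. Otherwise fill both children, and move to $x$ the $M$ smallest items of their bags, or all of them if there are fewer. By induction, filling preserves the order, and afterwards the bag of $x$ contains the $M$ smallest items of its subtree, or the whole subtree. Bags always have fewer than $2M$ items, so by linear-time selection the cost is proportional to the number of item moves.

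A pull fills all roots and selects from their bags and the input bag. Apart from item moves, this costs $O(\lambda)$ per pulled item. Items only move upwards, so each pulled item has moved $O(\lambda)$ times. At most $I/(M2^j)$ nodes have height $j$, so the items never pulled have made at most $\sum_j j\cdot2M\cdot I/(M2^j)=O(I)$ moves.
\end{proof}

\subsection{Preparing a frontier}
\label{sec:prepare}

Through Section~\ref{sec:cost}, fix a $(k,f)$-search with integers $k\ge2$ and $f\ge1$, called the \emph{small search}, and set
\[
t:=kf.
\]
We use it to answer a fixed query $(Y,e_0,a,B_0)$, to which $\delta$ always refers. The algorithm keeps a \emph{clock} $\tau$, initially $-\infty$, and estimates $d(v)$, initially $\infty$. The clock only increases. An estimate is only ever lowered to the label of a route to $v$, so $d(v)\ge\delta(v)$. The small search has its own workspace.

\begin{definition}[Frontiers]
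A vertex $v$ is \emph{exact} if $d(v)=\delta(v)$. It \emph{depends on} an edge set $S$ if its tree route contains an edge of $S$. An edge $e$ is \emph{open} if $\tau<\delta(e)<\infty$, and either $e=e_0$ or the tail of $e$ has label at most $\tau$.

A pair $(S,B)$ is a \emph{frontier} if $S$ is a nonempty set of open edges with labels at most $B$, and every inexact vertex with label at most $B$ depends on $S$. The edges of $S$ are stored with their labels.
\end{definition}

A vertex with label at most $\tau$ cannot depend on an open edge. Given a frontier, all such vertices are therefore exact, and
\begin{equation}
d(v)>\tau\quad\Longleftrightarrow\quad\delta(v)>\tau.
\label{eq:new}
\end{equation}

Algorithm~\ref{alg:prepare} splits $S$ into a list $K$ of \emph{kept} edges and the remaining \emph{dropped} edges. A dropped edge has already done all its work up to the bound $B$. A kept edge points into a large connected set.

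\begin{algorithm}[!ht]
\caption{Dropping and ordering the edges of a frontier}
\label{alg:prepare}
\begin{algorithmic}[1]
\Procedure{Prepare}{$S,B$} \Comment{Lemma~\ref{lem:prepare}}
\State $F\gets\varnothing$; $K\gets\varnothing$; $W\gets\varnothing$
\For{each $e\in S$, with head $x$}
  \State Let $Y'$ stand for $\{v\in Y\setminus F:d(v)>\tau\}$. \Comment{Used only as a membership test}
  \If{$x\in Y'$}
    \State $Z'\gets$ the answer of the small search to $(Y',e,\delta(e),B)$
    \If{$|Z'|\ge k$ or some edge leads from $Z'$ to $F$}
      \State $F\gets F\cup Z'$
    \Else
      \State $W\gets W\cup Z'$. Lower each $d(v)$, $v\in Z'$, to its returned label if that is smaller.
    \EndIf
  \EndIf
  \State If $x\in F$, add $e$ to $K$.
\EndFor
\State Order $K$ by the first visits to its heads in an undirected depth-first search of $H[F]$.
\State \Return $(K,W)$
\EndProcedure
\end{algorithmic}
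\end{algorithm}

To describe what the order of $K$ achieves, we call the pairs $\{u,v\}$ and $\{e,v\}$ the two \emph{links} of an edge $e=(u,v)$.

\begin{lemma}[Preparation]
\label{lem:prepare}
Suppose \textnormal{\textsc{Prepare}} is run on a frontier $(S,B)$ and drops $q$ edges.
\begin{itemize}
\item[(a)] It takes $O(|S|+f|F|+tq)$ time. We have $|F|\le3k|S|$ and $|W|\le kq$. All vertices of $F\cup W$ have labels in $(\tau,B]$, and every connected component of $H[F]$ has at least $k$ vertices.
\item[(b)] Every vertex with label at most $B$ that depends on $S\setminus K$ is exact and lies in $W$.
\item[(c)] Color $F\cup K$ arbitrarily, and let $c$ links join elements of different colors. Then the color changes at most $|F|/k+2c$ times along the list $K$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Proof of Part (a).}
Since $e$ is open, Eq.~\eqref{eq:new} puts its tail outside $Y'$, so each small query is valid. Each returned label is the label of a route of the main query and is at most $B$. With Eq.~\eqref{eq:new}, this places $\delta(v)$ in $(\tau,B]$ for all $v\in Z'$.

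The sets added to $F$ are disjoint and have at most $3k$ vertices each, and their searches cost $O(f|F|)$ in total. Each is connected, and either has at least $k$ vertices or is adjacent to the earlier $F$. This gives the bound on components. Every other search belongs to a dropped edge, returns fewer than $k$ vertices, and costs $O(kf)=O(t)$. The remaining work is linear because the degrees are bounded.

{\bf Proof of Part (b).}
Let $\delta(v)\le B$, and let $e$ be a dropped edge on the tree route of $v$. Its head $x$ has $\delta(x)=\delta(e)>\tau$ and was not in $F$ when $e$ was processed. So a search was run from $e$. Its answer $Z'$ had fewer than $k$ vertices and no edge to $F$. By Definition~\ref{def:search}, $Z'$ contains every vertex that the small query reaches with label at most $B$.

Follow the tree route from $x\in Z'$ to $v$, and suppose it lies in $Z'$ so far. The next vertex $u$ is not in $F$ and has $d(u)\ge\delta(u)>\tau$, so $u\in Y'$. The portion from $e$ to $u$ is thus a route of the small query with label $\delta(u)\le B$, and $u\in Z'$. By induction $v\in Z'$, and its returned label is $\delta(v)$.

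{\bf Proof of Part (c).}
Hang each edge of $K$ as a leaf from its head in the depth-first forest. Walk around each tree in turn, visiting these leaves on first arrival at a vertex. The walk meets $K$ in list order and crosses each link at most twice. Between consecutive members of $K$ with different colors, it either crosses one of the $c$ links or moves to a new tree. By Part (a) there are at most $|F|/k$ trees.
\end{proof}

\subsection{The recursive search}
\label{sec:recursion}

Algorithm~\ref{alg:advance} advances the clock towards $B$, and stops early once it has collected $\Lambda$ vertices. Its queue holds disjoint \emph{groups} of at most $k$ edges, and the key of a group is the least label in it. We write $\Out(U)$ for the set of edges from $U$ to $Y$. When $U$ is exact, their labels are available as $d(u)\oplus e$.

\begin{algorithm}[!ht]
\caption{The recursive search}
\label{alg:advance}
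\begin{algorithmic}[1]
\Procedure{Advance}{$S,B,\Lambda$} \Comment{Lemma~\ref{lem:correct}}
\State $(K,W)\gets\Call{Prepare}{S,B}$ \Comment{Algorithm~\ref{alg:prepare}}
\State $\Lambda'\gets\lfloor\Lambda/2^t\rfloor$; $M\gets\max\{1,\lfloor\Lambda'/t^2\rfloor\}$; $U\gets\varnothing$
\State Cut the list $K$ into $\lceil|K|/k\rceil$ \emph{initial groups} of at most $k$ consecutive edges.
\State Insert them into a new queue $\mathcal D$ with batch size $M$. \Comment{Lemma~\ref{lem:queue}}
\While{$\mathcal D\ne\varnothing$ and $|U|<\Lambda$}
  \State Pull from $\mathcal D$. Let $B'$ be the largest key pulled.
  \State Move all edges with label at most $B'$ from the pulled groups to a new set $S'$.
  \State Reinsert the pulled groups that are still nonempty. \label{line:reinsert}
  \State $U'\gets\Call{Advance}{S',B',\Lambda'}$; $U\gets U\cup U'$
  \State Insert the \emph{singleton} $\{e\}$ for each $e\in S'\cup\Out(U')$ with $\tau<\delta(e)\le B$. \label{line:single}
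\EndWhile
\State If $\mathcal D=\varnothing$, set $\tau\gets B$. \label{line:clock}
\State \Return $U\cup\{v\in W:d(v)\le\tau\}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{definition}[Types of calls]
A call is \emph{full} if its queue is empty at Line~\ref{line:clock}, and \emph{partial} otherwise. Its \emph{window} is $(\tau_0,\tau_1]$, where $\tau_0$ and $\tau_1$ are the clock values at entry and exit. It is \emph{trivial} if $S=\{e\}$ and $B=\delta(e)$. It is \emph{legal} if $(S,B)$ is a frontier at entry, and either the call is trivial or $t|S|\le\Lambda$.
\end{definition}

A call is responsible only for the vertices that depend on its input. The next lemma shows that it finishes all of those that the clock passes.

\begin{lemma}[Correctness]
\label{lem:correct}
A legal call makes only legal calls and terminates with $\tau_0\le\tau_1\le B$. Its output $R$ has the following properties.
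\begin{itemize}
\item[(a)] The vertices of $R$ are exact and have labels in the window. Every vertex with label at most $\tau_1$ that depends on $S$ lies in $R$.
\item[(b)] A trivial call is full, makes no calls, and has $|R|\le1$. Every other call has $|R|\le3\Lambda$. A partial call has $|R|\ge\Lambda\ge t|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
In a trivial call, the small search, if it runs, returns only the head of $e$. Since $k\ge2$ and $F$ is empty, $e$ is dropped and the loop is skipped. Any other legal call has $\Lambda\ge t$ and hence $\Lambda'<\Lambda$. We may thus use induction on $\Lambda$ for the children.

{\bf Proof of Part (a).}
Let $P$ be the set of edges in the queue. We show that the following hold at every loop test.
\begin{enumerate}
\item[(i)] The edges of $P$ are open, have labels at most $B$, and occur once each. We have $\tau\le B$, and $U$ consists of exact vertices with labels in $(\tau_0,\tau]$.
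\item[(ii)] Every vertex with label at most $B$ that depends on $S$ lies in $U$, or is an exact vertex of $W$, or depends on $P$.
\end{enumerate}
Initially $P=K$, so (i) is clear and (ii) is Lemma~\ref{lem:prepare}-(b).

\paragraph{Step 1: The Child Is Legal.}
The groups that are not pulled have keys above $B'$, so $S'=\{e\in P:\delta(e)\le B'\}$. An inexact vertex $v$ with $\delta(v)\le B'$ depends on $S$, because $(S,B)$ was a frontier. By (ii) it depends on an edge of $P$. That edge has label at most $\delta(v)$, so it lies in $S'$. Hence $(S',B')$ is a frontier. If $M=1$, the child is trivial. Otherwise $t|S'|\le tkM\le\Lambda'$, since $k\le t$.

\paragraph{Step 2: The Invariants Are Restored.}
The child leaves $\tau\le B'$, so the edges that stayed in the queue are still open. The edges inserted at Line~\ref{line:single} are open too. Those from $\Out(U')$ were not in $P$, because their tails have labels in the child's window. This gives (i).

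For (ii), let $v$ have label at most $B$ and depend on some $e\in S'$. If $\delta(v)\le\tau$, then $v\in U'$. Otherwise let $e'$ be the first edge with label above $\tau$ on the tree route from $e$ to $v$. Either $e'=e$, or the tail of $e'$ depends on $S'$ and has label at most $\tau$, and so lies in $U'$. In both cases Line~\ref{line:single} inserts $e'$, and $v$ again depends on $P$.

\paragraph{Step 3: The Call Returns Correctly.}
The windows of the children are disjoint. Each contains the label of an edge of $S'$ if the child is full, and of a vertex of $U'$ if it is partial. So the loop ends. After Line~\ref{line:clock}, the set $P$ is empty or consists of open edges, so no vertex with label at most $\tau_1$ depends on $P$. By (ii), every such vertex that depends on $S$ is exact and is returned. Those that do not depend on $S$ were exact at entry. Thus the returned vertices of $W$ are exact, and their labels exceed $\tau_0$ by Lemma~\ref{lem:prepare}-(a).

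{\bf Proof of Part (b).}
Trivial calls were treated above. For any other call, we have
\[
|R|\le\Lambda+\max\{1,3\Lambda'\}+k|S|\le3\Lambda.
\]
The first step counts $U$ before the last child, the output of that child, and $W$. The second step uses $2^t\ge4$ and $k|S|\le t|S|\le\Lambda$. Finally, a partial call is not trivial and leaves the loop with $|U|\ge\Lambda$.
\end{proof}

\subsection{Accounting}
\label{sec:cost}

The expensive events are dropping an edge and pulling a group, and each costs $O(t)$. We show that there are $O(1)$ of them per edge, plus $O(1/k)$ per vertex on each level of the recursion.

\begin{lemma}[Bootstrapping]
\label{lem:boot}
Let $k\ge2$, $f\ge1$, and $N\ge kf$ be integers. From a $(k,f)$-search one obtains an $(N,\,kf+(\log N)/k)$-search with $O(\nu)$ additional preprocessing.
\end{lemma}

\begin{proof}
Run $\textsc{Advance}(\{e_0\},B_0,N)$ and return its output $Z$ with the values $d$. Every reachable vertex depends on $\{e_0\}$, and $t\le N$, so the call is legal. By Lemma~\ref{lem:correct}, the answer satisfies Definition~\ref{def:search} with $b$ equal to the final clock.

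The estimates and the marks used for set operations are arrays, initialized once in $O(\nu)$ time. We record the entries that we touch and reset them, the marks right after each use and the estimates at the end of the query. This changes the running time by a constant factor. It remains to bound that time in terms of $z:=|Z|$.

\paragraph{Step 1: Measure the Windows.}
For a call $X$, let $n_X$ be the number of vertices and edges with labels in its window. The windows of its children are disjoint parts of its own, so two windows meet only if one call is an ancestor of the other. A vertex counted in some $n_X$ lies in $Z$, and a counted edge is one of the at most $2z+1$ edges of $\Out(Z)\cup\{e_0\}$. A nontrivial call at depth $j$ has $1\le\Lambda\le N/2^{jt}$, so there are at most $2+(\log N)/t$ levels. Therefore
\begin{equation}
A:=\sum_Xn_X=O\Big(z+\frac{z\log N}{t}\Big).
\label{eq:levels}
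\end{equation}
Every call has $|R|\le n_X$. In a full call the window ends at $B$, so $|S|+|F|\le n_X$. In a partial call, Lemma~\ref{lem:correct}-(b) gives $t|S|\le n_X$, and hence $|F|\le3k|S|\le3n_X$. In particular, the total input size of all partial calls is at most $A/t$.

\paragraph{Step 2: Bound the Cost of One Call.}
Let $X$ drop $q_X$ edges and pull $p_X$ groups, counted with repetition. A group loses an edge whenever it is pulled, so the initial groups are inserted at most $|S|$ times in all, including Line~\ref{line:reinsert}. Line~\ref{line:single} inserts at most $2|U'|$ edges of $\Out(U')$. It inserts edges of $S'$ only after a partial child, and then $|S'|\le|U'|$. So there are $I\le|S|+3|R|$ insertions, and $I=O(n_X)$.

A trivial call does not use its queue. In any other call $I\le10\Lambda$ and $M\ge\Lambda/(2t^22^t)$, so $\log(2+I/M)=O(t)$. Scanning a pulled group takes $O(k)=O(t)$ time. By Lemmas~\ref{lem:queue} and~\ref{lem:prepare}-(a), the cost of $X$ without its children is
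\begin{equation}
O\big(fn_X+t(q_X+p_X)\big).
\label{eq:call}
\end{equation}
The next three steps count all drops and pulls. We say that a group is pulled \emph{for} the child that follows the pull.

\paragraph{Step 3: Charge Partial Calls.}
Each of the following kinds of event occurs at most once per input edge of a partial call, and so at most $A/t$ times:
\begin{itemize}
\item a partial call drops an edge;
\item a partial call pulls one of its initial groups;
\item a group is pulled for a partial child;
\item a singleton that Line~\ref{line:single} took from $S'$ is pulled.
\end{itemize}

\paragraph{Step 4: Charge Edges.}
Fix an edge $e$. The full calls with $e$ in their input have $\delta(e)$ in their windows, so they lie on one downward path of the recursion tree. When such a call starts, $e$ is open, so it belongs to no set $\Out(U')$ formed in that call or its descendants. Hence only the first of these calls can receive $e$ from a singleton taken from some $\Out(U')$, and only the last can drop $e$. There are thus $O(z)$ drops in full calls, and $O(z)$ pulls of such singletons for full children.

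\paragraph{Step 5: Charge Links.}
The only events left are pulls of an initial group of a full call $X$ for a full child. The window of $X$ is partitioned into the windows of its children and one leftover interval. Color each element of $F\cup K$ by the part containing its label, and let $c_X$ links join different colors.

A group pulled for a full child contains an edge of that child's color. So each group is pulled in this way at most once per color it contains. The number of these pulls in $X$ is at most
\[
\lceil|K|/k\rceil+|F|/k+2c_X=O(n_X/k)+2c_X.
\]
The left side is the number of groups plus the bound on color changes in Lemma~\ref{lem:prepare}-(c). The equality uses Step 1 and the fact that $|F|\ge k$ whenever $K$ is nonempty.

If a link is counted in $c_X$, then $X$ is the deepest call whose window contains the labels of both its members. So no link is counted twice. Every counted link belongs to an edge of $\Out(Z)\cup\{e_0\}$, and therefore $\sum_Xc_X=O(z)$.

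\paragraph{Step 6: Sum the Charges.}
Steps 3--5 give $\sum_X(q_X+p_X)=O(z+A/k)$. We have
\[
\text{total time}=O\big(fA+t(z+A/k)\big)=O(fA+tz)=O\Big(z\Big(kf+\frac{\log N}{k}\Big)\Big).
\]
The first step sums Eq.~\eqref{eq:call} over all calls. The second step uses $t=kf$. The last step uses Eq.~\eqref{eq:levels} and $t=kf$ again.
\end{proof}

\subsection{Bootstrapping twice}
\label{sec:main}

Lemma~\ref{lem:boot} produces the same kind of object that it consumes. It only remains to choose the three sizes.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]
\label{thm:formal}
There is a deterministic comparison-addition algorithm that, given a directed graph with $n$ vertices, $m$ edges, nonnegative real weights, and a source $s$, outputs the distance from $s$ to every vertex in $O(n+m\sqrt{\log n}(\log\log n)^{1/4})$ time and space.
\end{theorem}

\begin{proof}
Build $H$, and compute in $O(n)$ time the integers
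\[
N:=2n^2,\qquad L:=\lceil\log N\rceil,\qquad k_0:=\lceil\sqrt{\log L}\,\rceil,\qquad k_1:=\lceil\sqrt{L/k_0}\,\rceil.
\]
If $n$ exceeds an absolute constant, then $2\le k_0\le k_1\le L$ and $k_0k_1\le N$. Otherwise $H$ has constant size and we run Dijkstra's algorithm.

Lemma~\ref{lem:table} gives a $(k_0,1)$-search with preprocessing time $O(\nu k_0^24^{k_0})=O(\nu\sqrt L)$. Since $\log k_1\le k_0^2$, Lemma~\ref{lem:boot} turns it into a $(k_1,k_0)$-search. A second application gives an $(N,g)$-search, and we have
\[
g=k_0k_1+\frac{\log N}{k_1}=O(\sqrt{Lk_0})=O\big(\sqrt{\log n}(\log\log n)^{1/4}\big).
\]
The first step is Lemma~\ref{lem:boot}, the second step is the choice of $k_1$, and the last step is the choice of $k_0$. Only three searches are nested, so membership tests take constant time, hop counts are $O(\nu)$, and the hidden constants are absolute.

Run this search once. Let $Y$ be all vertices of $H$ except the tail of $e_s$, and take $e_0=e_s$, $a=(0,0,e_s)$, and $B_0=(\sum_ew(e),\nu,e_s)$. Tree routes are simple paths, so every reachable vertex has label at most $B_0$. Since $|Y|<\nu\le N$, the search returns all reachable vertices. The first coordinates of their labels are the distances, and all other distances are infinite.

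The total time is $O(n+m+\nu g)=O(n+mg)$, because $\nu\le2m+2$ and $g=O(n)$. All memory is allocated and initialized within this time, which also bounds the space.
\end{proof}

\appendix
\section*{AI Disclosure}

This paper was written by an AI model. Its proofs have not been refereed or machine-checked.

\end{document}
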